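\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}

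\title[Projective moduli of Calabi--Yau fibrations]{On projective moduli spaces of K-semistable Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compactify the Hashizume--Hattori moduli stack of K-stable Calabi--Yau fibrations of negative Kodaira dimension by polarized slc fibrations with K-semistable base, and we show that the compactification has a projective good moduli space. We obtain a similar compactification for klt varieties with semiample anticanonical divisor over K-stable bases of any dimension. The main step is to show that one sufficiently divisible anticanonical system suffices to guarantee K-semistability of a limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compactification problem}
Canonically polarized varieties have projective moduli spaces whose boundary points are semi log canonical (slc) varieties \cite{Kol23}. For Fano varieties, K-stability selects the limits, and properness was the last part of that theory to be completed \cite{LXZ}.

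For Calabi--Yau varieties and Calabi--Yau fibrations, the minimal model program produces many slc limits of a given family. The usual way to choose one is to add an effective divisor to the data. This was done by Alexeev \cite{Ale}, Koll\'ar--Xu \cite{KX} and Birkar \cite{Bir22}, and for fibrations over curves with nef log canonical divisor by Inchiostro--Zhao \cite{IZ}. The choice of a divisor changes the moduli problem, even for smooth varieties. In this paper we compactify moduli of fibrations polarized only by a line bundle, in the case where the base is a Fano variety. Here the base and the fibers can both degenerate in many ways.

\subsection{K-stability and properness}
Let $X$ be a klt projective variety such that $-K_X$ is semiample and not numerically trivial. Let $f\colon X\to Z$ be the ample model and write $-K_X\sim_\Q f^*H$. Then $f$ is a Calabi--Yau fibration, and the canonical bundle formula makes $Z$ a generalized log Fano pair. Its stability threshold is
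\[
\delta(X)=\inf_\nu \frac{a_X(\nu)}{S(\nu)},
\]
where $\nu$ runs over divisorial valuations, $a_X$ is the log discrepancy, and $S(\nu)$ is the expected vanishing order of $H$ along $\nu$.

If $Z=\PP^1$ and $K_X\sim_\Q uF$ for a fiber $F$, then $u<0$ and
\begin{equation}\label{eq-curve}
\delta(X)=\frac{2}{|u|}\min_{p\in\PP^1}\lct(X;f^*p).
\end{equation}
In this case Hattori \cite{Hat} proved that $\delta(X)>1$ is equivalent to uniform K-stability of $X$ for polarizations close to $F$, which is called uniform adiabatic K-stability. Hashizume--Hattori \cite[Theorem 1.3]{HH} then constructed a separated Deligne--Mumford stack of finite type parametrizing such $X$ of dimension $d$, together with an $f$-ample line bundle $A$ with $A^{d-1}\cdot F=v$, taken modulo $F$. We denote its reduction by $\sM_{d,v,u}$.

When the fibers are abelian or holomorphic symplectic, the seminormalization of the coarse space is quasi-projective \cite{HH2}; see \cite{Hat26,Jia} for nonnegative Kodaira dimension. These results do not provide limits of degenerating families. Inchiostro--Zhao \cite[Section 1.3.3]{IZ} single out properness as the main open problem of this theory.

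\subsection{Projective moduli spaces}
Our first result solves this problem in negative Kodaira dimension. We assume that $A$ has a nonzero section on a general fiber. This condition is open and closed, and it always holds after replacing $A$ with a fixed multiple. We fix a large integer $w$ and normalize $A$ modulo $F$ by $w<A^d\le w+dv$.

\begin{thm}\label{thm-curve}
Let $u<0$, and let $\sM\subset\sM_{d,v,u}$ be the locus where $H^0(F,A|_F)\neq0$. If $w\gg0$, then $\sM$ is a dense open substack of a locally closed substack $\overline{\sM}$, of finite type, of the stack of polarized slc varieties such that the following hold.
\begin{enumerate}
\item $\overline{\sM}$ has a projective good moduli space, which contains the coarse moduli space of $\sM$ as an open subscheme.
\item For every $(X,A)\in\overline{\sM}$, the $\Q$-Cartier divisorial sheaf $A$ is ample, and there is a flat contraction $f\colon X\to\PP^1$ such that $K_X\sim_\Q uF$ and $(X,\frac{|u|}{2}f^*p)$ is slc for every $p\in\PP^1$.
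\end{enumerate}
\end{thm}

By \eqref{eq-curve}, the last condition says that the base is K-semistable. For rational elliptic surfaces with a section, it is Miranda's condition that there is no fiber of type II$^*$, III$^*$ or IV$^*$ \cite{Mir}.

We deduce Theorem \ref{thm-curve} from a result for bases of any dimension. Fix data $\Phi=(d,r_0,h,\chi)$, where $d$ and $r_0$ are positive integers and $h$ and $\chi$ are functions with $\chi(1,0)>0$. We set
\[
\fK_\Phi:=\left\{(X,A)\;\middle|\;
\begin{array}{rl}
(i)&\text{$X$ is a klt projective variety of dimension $d$,}\\
(ii)&\text{$-r_0K_X$ is Cartier and free, and $K_X\not\equiv0$,}\\
(iii)&\text{$h^0(X,-rK_X)=h(r)$ for $r\in r_0\Z_{>0}$,}\\
(iv)&\text{$A$ is an ample line bundle with}\\
&\text{$\chi(X,iA-jr_0K_X)=\chi(i,j)$ for $i,j\in\Z$}
\end{array}\right\}.
\]

\begin{thm}\label{thm-main}
There is a reduced locally closed substack $\overline{\sM}_\Phi$, of finite type, of the stack of triples $(X,A,V)$ with $V\subset H^0(X,A)$ of dimension $\chi(1,0)$, such that the following hold.
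\begin{enumerate}
\item The triples $(X,A,H^0(X,A))$ with $(X,A)\in\fK_\Phi$ and $\delta(X)>1$ form a dense open substack $\sM_\Phi$, which is separated and Deligne--Mumford.
\item $\overline{\sM}_\Phi$ has a projective good moduli space, which contains the coarse moduli space of $\sM_\Phi$ as an open subscheme.
\item For every $(X,A,V)\in\overline{\sM}_\Phi$, the scheme $X$ is slc, $-K_X$ is semiample, and $A$ is ample over the ample model $Z$. Moreover, $Z$ is normal, every slc stratum of $X$ dominates $Z$, and $\delta(X)\ge1$.
\end{enumerate}
\end{thm}

\begin{cor}[K-semistable reduction]\label{cor-red}
After a finite base change, every family in $\sM_\Phi$ over a punctured curve extends to a $\Q$-Gorenstein family whose central fiber is an slc Calabi--Yau fibration with K-semistable base.
\end{cor}

The key ingredient is the following comparison with the invariant $\delta_r$ of Fujita--Odaka \cite{FO}, which involves only the vector space $H^0(X,-rK_X)$. Let $\fL_\Phi$ be the set of slc limits of members of $\fK_\Phi$ (Definition \ref{def-limit}). We do not know beforehand that the limits are bounded or that their bases are normal.

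\begin{thm}[K-stability at a finite level]\label{thm-level}
For every sufficiently divisible $r$, depending only on $\Phi$, the following hold.
\begin{enumerate}
\item If $(X,A)\in\fK_\Phi$ and $\delta(X)>1$, then $\delta_r(X)>1$.
\item If $(X,A)\in\fL_\Phi$ and $\delta_r(X)\ge1$, then $X$ is K-semistable in the sense of Definition \ref{def-K}.
\end{enumerate}
\end{thm}

The stack $\overline{\sM}_\Phi$ is defined by a numerical criterion (Definition \ref{def-ss}), for which
\[
\text{klt and }\delta>1\ \Longrightarrow\ \text{stable}\ \Longrightarrow\ \text{semistable}\ \Longrightarrow\ \text{K-semistable}.
\]
It refines K-semistability as Gieseker semistability refines slope semistability. Thus $\overline{\sM}_\Phi$ need not contain every strictly K-semistable fibration, and it may depend on $r$. K-semistability always refers to the base, not to a fixed ample class on $X$. When $\dim Z\ge2$, we do not prove that $V=H^0(X,A)$ on the boundary.

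\subsection{Structure of this paper and overview of proof}
In \S\ref{sec-pre}, we fix notation and describe the base of a limit.

In \S\ref{sec-bdd}, we prove that the limits with $\delta_r\ge1$ are bounded independently of $r$. In \S\ref{sec-level}, we prove Theorem \ref{thm-level}. For this we adapt the argument of Blum--Liu--Xu \cite{BLX}, which combines complements with invariance of plurigenera.

In \S\ref{sec-frame}, we frame $(X,A)$ by bases of $H^0(X,-rK_X)$ and $H^0(X,A)$. Following the method of \cite{KX}, with linear systems in place of divisors, we compactify the framed objects by a proper Deligne--Mumford stack. The theorem of Patakfalvi--Xu \cite{PX} gives ample line bundles on it. A different moduli theory for linear systems, on Fano varieties, is developed by Abban--Hattori \cite{AH}.

In \S\ref{sec-git}, we remove the framing by geometric invariant theory. The leading Hilbert--Mumford weight is nonnegative exactly when $\delta_r\ge1$. For a fixed Fano manifold, the relation between $\delta_r$, balanced metrics and one-parameter subgroups is due to Rubinstein--Tian--Zhang \cite{RTZ} and Hashimoto \cite{Has}. Our construction supplies a projective parameter space on which these weights are those of a nef line bundle.

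In \S\ref{sec-curve}, we prove Theorem \ref{thm-curve} by showing that $A$ remains ample on the boundary. We use Fujino's semipositivity theorem as in \cite[Section 3]{HH}.

\section{Preliminaries}\label{sec-pre}

We work over $\C$.

\subsection*{Notation and Convention}
\begin{enumerate}
\item Let $X$ be slc, and let $\bigsqcup(Y_i,B_i)$ be its normalization with the conductor. A \emph{valuation on $X$} is either the trivial valuation of some $\C(Y_i)$ or a positive rational multiple of $\ord_F$ for a prime divisor $F$ over $Y_i$. Its log discrepancy with respect to $(Y_i,B_i)$ is $a_X(\nu)$. A \emph{stratum} of $X$ is the center of a valuation with $a_X(\nu)=0$. Irreducible components are strata.
\item A \emph{family} $\pi\colon(\cX,\cA)\to T$ is a flat proper morphism with connected slc fibers, together with a $\Q$-Cartier divisorial sheaf $\cA$ that is invertible in codimension one on each fiber. We require that all reflexive products of powers of $\omega_{\cX/T}$ and $\cA$ are flat and commute with base change, and that on each fiber $A-mK_X$ is ample for some $m\ge0$. Families form an algebraic stack locally of finite type \cite[Chapter 9]{Kol23}. As in \cite{HH}, we rigidify it by the scalar automorphisms of $\cA$, and we call the result $\mathfrak P$. Adding a subspace $V\subset H^0(X,A)$ gives the stack $\mathfrak T$ of triples.
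\item We use generalized pairs as in \cite{BZ}. An \emph{$N$-complement} of a normal projective variety $Z$ is a boundary $\Gamma$ such that $(Z,\Gamma)$ is lc and $N(K_Z+\Gamma)\sim0$.
\item We fix $\Phi$ with $\fK_\Phi\ne\emptyset$, and $r$ always denotes a positive multiple of $r_0$. The function $h$ determines $n=\dim Z\ge1$ and $H^n$.
\end{enumerate}

For $(X,A)\in\fK_\Phi$, the divisor $A-K_X$ is ample. Hence $h^0(X,A)=\chi(1,0)$, and $\fK_\Phi$ is bounded by effective base point freeness \cite{Kol93}. Freeness of $-r_0K_X$ is a constructible condition, and the anti-plurigenera are locally constant where it holds \cite[Section 4.3]{HH}. Therefore $\fK_\Phi$ is the set of fibers of finitely many families over smooth varieties.

\subsection{Stability thresholds}
Let $X$ be a connected projective slc scheme with $-K_X$ semiample. Let $f\colon X\to Z$ be the ample model, write $-K_X\sim_\Q f^*H$, and put $R_r=H^0(X,\omega_X^{[-r]})$. For a valuation $\nu$ on $X$, we set
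\[
S_r(\nu)=\max_{\{s_i\}}\frac{\sum_i\nu(s_i)}{r\dim R_r},\qquad
\delta_r(X)=\sup\{c\ge0\mid a_X(\nu)\ge cS_r(\nu)\text{ for all }\nu\}.
\]
The maximum is over bases of $R_r$. If $s$ vanishes on the component carrying $\nu$, then $\nu(s)=\infty$; if this happens for some $s\ne0$, then $\delta_r(X)=0$.

We say that $X$ has \emph{horizontal strata} if every stratum maps onto $Z$. Suppose that this holds and that $Z$ is normal. The restriction $\nu_Z$ of $\nu$ to $\C(Z)$ is trivial or divisorial. Let $T(\nu)$ be the supremum of $\nu_Z(D)$ over effective $D\sim_\Q H$, and let $S(\nu)$ be the limit of $S_r(\nu)$ for sufficiently divisible $r$. By \cite{BJ} and \cite[Proposition 2.1]{Fjt},
\begin{equation}\label{eq-ST}
S(\nu)=\frac1{H^n}\int_0^\infty\vol(H;\nu_Z\ge x)\,dx,\qquad
\frac{n+1}{n}S(\nu)\le T(\nu)\le(n+1)S(\nu).
\end{equation}
We define $\delta(X)$ as $\delta_r(X)$, with $S$ in place of $S_r$.

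\begin{defn}\label{def-K}
We say that $X$ is \emph{K-semistable}, or has \emph{K-semistable base}, if $X$ has horizontal strata, $Z$ is normal, and $\delta(X)\ge1$.
\end{defn}

We need a uniform version of an estimate from \cite{BJ}.

\begin{lem}\label{lem-Sr}
Suppose that $X$ has horizontal strata, $Z$ is normal, $\ell H$ is very ample, and $R_r=H^0(Z,rH)$ has dimension $h(r)$ whenever $\ell\mid r$. Then there are numbers $\eta_r\to0$, depending only on $\ell$ and $h$, such that $S_r(\nu)\le(1+\eta_r)S(\nu)$ for all $\nu$ and all such $r$.
\end{lem}

\begin{proof}
Take a flag on $Z$ cut out by general members of $|\ell H|$ and ending in a point. The Okounkov body of $H$ lies in a cube whose size depends only on $\ell$ and $H^n$. For $0\le x<T(\nu)$, the graded linear series $\{s\in R_r\mid\nu(s)\ge xr\}$ has a convex Okounkov body $\Delta^x$ of volume $\vol(H;\nu_Z\ge x)/n!$ \cite[Section 2]{BJ}. Its dimension in degree $r$ is at most the number of lattice points of $r\Delta^x$. This is at most $r^n\vol(\Delta^x)+Cr^{n-1}$, where $C$ depends only on the cube. Integrating over $x$ gives
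\[
h(r)S_r(\nu)\le \frac{r^nH^n}{n!}S(\nu)+Cr^{n-1}T(\nu).
\]
Now use \eqref{eq-ST} and $h(r)\sim r^nH^n/n!$.
\end{proof}

\subsection{Limits and their bases}

\begin{defn}\label{def-limit}
The set $\fL_\Phi$ consists of the central fibers $(X,A)$ of families $\pi\colon(\cX,\cA)\to C$ over smooth pointed curves $(C,0)$ such that
\begin{itemize}
\item the fibers over $C\setminus\{0\}$ belong to $\fK_\Phi$,
\item $-K_\cX$ is semiample over $C$, and $\cA$ is ample over the ample model $f\colon\cX\to\cZ$, and
\item some section of $A$ vanishes along no stratum of $X$.
\end{itemize}
\end{defn}

Trivial families show that $\fK_\Phi\subset\fL_\Phi$. By inversion of adjunction \cite{Kaw}, $(\cX,X)$ is lc, its lc centers are the strata of $X$, and $\cX$ is klt. We shrink $C$ around $0$ freely.

\begin{lem}\label{lem-inv}
For $(X,A)\in\fL_\Phi$, every element of $R_r$ extends to $\cX$. In particular $\dim R_r=h(r)$, and the ample model $Z$ of $-K_X$ is the fiber $\cZ_0$.
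\end{lem}

\begin{proof}
We argue as in \cite[Section 4.3]{HH}. Let $g\colon Y\to\cX$ be a log resolution and put $L=K_Y+\lceil-(r+1)g^*K_\cX\rceil$. Since $\cX$ is klt, $g_*\OO_Y(L)=\OO_\cX(-rK_\cX)$, and the higher direct images vanish. Koll\'ar's torsion-freeness theorem applied to $L$ shows that $R^1\pi_*\OO_\cX(-rK_\cX)$ is torsion free. Hence restriction to $X$ is surjective.
\end{proof}

A power of any $s\in R_r$ comes from a section of a line bundle on $Z$. Thus, if $s$ vanishes on no component, then $\operatorname{div}(s)=f^*D_s$ for an effective $\Q$-Cartier $\Q$-divisor $D_s\sim_\Q rH$. The ratio $s'/s=s's^{k-1}/s^k$ is a rational function on $Z$ for every $s'\in R_r$.

\begin{lem}\label{lem-base}
Let $(X,A)\in\fL_\Phi$ have horizontal strata. Then $Z$ is normal, and there is a generalized klt pair $(Z,B,\mathbf M)$ with $K_Z+B+\mathbf M_Z\sim_\Q-H$, whose log discrepancy we denote by $a_Z$, such that the following hold.
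\begin{enumerate}
\item $a_Z(\nu_Z)\le a_X(\nu)$ for every valuation $\nu$ on $X$.
\item If $D\ge0$ is $\Q$-Cartier and $(X,f^*D)$ is slc, then $(Z,B+D,\mathbf M)$ is generalized lc.
\item $D_s$ has integral coefficients for $0\ne s\in R_{r_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The canonical bundle formula \cite{Amb04} for $\cX\to\cZ$ gives a generalized pair $(\cZ,\mathcal B,\mathbf M)$ over $C$. For a $\Q$-Cartier divisor $G$ on $\cZ$, the log discrepancy of a divisorial valuation with respect to $(\cZ,\mathcal B+G,\mathbf M)$ is the minimum of the log discrepancies of its extensions with respect to $(\cX,f^*G)$.

Every lc center of $(\cX,X)$ maps onto $Z$. Hence $Z$ is a minimal center of the induced quasi-log structure on $\cZ$, and so it is normal \cite[Proposition 4.8]{Amb03}. Also $(\cZ,\mathcal B+Z,\mathbf M)$ is generalized plt. We define $(Z,B,\mathbf M)$ by adjunction \cite[Section 4]{BZ}.

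For (1), let $\nu=\ord_F$ and $\nu_Z=b\ord_E$ with $b>0$. Take sufficiently high log resolutions $\cX'\to\cZ'$ of $\cX\to\cZ$. Near its generic point, $F$ is the transversal intersection of the strict transform $X'$ of a component of $X$ with a divisor $\cF$, and these two divisors contain the support of the boundary. Write $E=Z'\cap\{e=0\}$ in the same way. Let $\xi$ be the monomial valuation with weights $(b,1)$ along $(X',\cF)$. Its log discrepancy for $(\cX,X)$ is $a_X(F)$, its center on $\cZ'$ is $E$, and $\xi(e)\ge b$. Since $(\cZ',Z'+\{e=0\})$ is lc near the generic point of $E$, the restriction of $\xi$ has log discrepancy at least $\xi(e)a_Z(E)$ for $(\cZ,\mathcal B+Z,\mathbf M)$. Thus $a_X(F)\ge b\,a_Z(E)$.

For (2), lift $D$ locally to a $\Q$-Cartier divisor $\widetilde D$ on $\cZ$. By inversion of adjunction, $(\cX,X+f^*\widetilde D)$ is lc near $X$. Hence $(\cZ,\mathcal B+Z+\widetilde D,\mathbf M)$ is generalized lc near $Z$, and adjunction gives the claim.

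For (3), extend $s$ to $\cX$. Its divisor is $f^*\cD$, where $\cD$ does not contain $Z$. Over $C\setminus\{0\}$ the divisor $-r_0K_\cX$ is relatively free, so $\cD$ is Cartier there. Hence $\cD$ is integral. Since $Z$ is a normal Cartier divisor, $\cZ$ is smooth at the codimension one points of $Z$. Therefore $D_s=\cD|_Z$ is integral.
\end{proof}

By (1) and (2), the lc thresholds of divisors on $Z$ are the same whether computed on $X$ or on $(Z,B,\mathbf M)$. This justifies the terminology in Definition \ref{def-K}.

\subsection{Stable pairs}
We use the following results on slc pairs.

\begin{thm}[{\cite[Theorem 1.12]{Bir22}}]\label{thm-birkar}
Consider connected projective slc pairs $(X,B)$ of fixed dimension such that $K_X+B$ is semiample, with ample model $f\colon X\to Z$, and $f$-ample divisors $D\ge0$ such that $(X,B+tD)$ is slc for some $t>0$. Fix a DCC set of rational numbers containing the coefficients of $B$ and $D$, the polynomial $(K_X+B+tD)^{\dim X}$, and the volume of $D$ on the general fibers of $f$. Then $X$ has a very ample divisor with respect to which $X$ and $K_X+B+D$ have bounded degree.
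\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{Bir23}}, \cite{HMX18}]\label{thm-cy}
Consider connected projective slc schemes $F$ of fixed dimension with $K_F\sim_\Q0$, and ample integral divisors $D\ge0$ of fixed volume containing no stratum. There are fixed rational numbers $\epsilon_0,c_0>0$ such that $(F,\epsilon_0D)$ is slc and $c_0D$ is $\Q$-linearly equivalent to a very ample divisor.
\end{thm}

\begin{thm}[\cite{Kol23}, \cite{PX}]\label{thm-px}
Stable pairs of fixed dimension, rational coefficients and volume form a proper Deligne--Mumford stack. The CM line bundle, given by the top Deligne self-pairing of the relative log canonical divisor, is ample on the coarse space.
\end{thm}

\section{Boundedness}\label{sec-bdd}

In this section, we show that the condition $\delta_r\ge1$ bounds the limits uniformly in $r$.

\begin{prop}\label{prop-eps}
There are $r_1$ and $\epsilon>0$, depending only on $h$, with the following property. If $(X,A)\in\fL_\Phi$ and $\delta_r(X)\ge1$ for some $r\ge r_1$, then $X$ has horizontal strata and $(Z,B,\mathbf M)$ is generalized $\epsilon$-lc.
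\end{prop}

\begin{proof}
Since $h(r)\ge cr^n$ for some $c>0$, we can choose $r_1$ and a rational $\epsilon>0$ such that
\begin{equation}\label{eq-count}
(1+4nr\epsilon)(4nr)^{n-1}\le\tfrac12h(r)\qquad(r\ge r_1).
\end{equation}
No nonzero element of $R_r$ vanishes on a component of $X$, because $\delta_r(X)>0$.

We begin with a dimension count. Let $E$ be a prime divisor on a smooth model $Z'$ of a component of $Z$. Take a general point $y\in E$ and coordinates $(e,z_2,\dots,z_n)$ at $y$ with $E=\{e=0\}$. Division by a fixed section $s_0$ embeds $R_r$ in $H^0(Z',\lfloor D'\rfloor)$, where $D'$ is the pullback of $D_{s_0}$. By \eqref{eq-count}, there are at most $h(r)/2$ monomials $e^iz^J$ with $i/\epsilon+|J|<4nr$. The sections in whose expansion none of them occurs form a subspace of dimension at least $h(r)/2$. Therefore
\begin{equation}\label{eq-2n}
\nu(e)\ge1/\epsilon\ \text{ and }\ \nu(z_2),\dots,\nu(z_n)\ge1\quad\Longrightarrow\quad S_r(\nu)\ge2n.
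\end{equation}

Suppose that $X$ does not have horizontal strata. Then some $(Y_i,B_i)$ has an $n$-dimensional image in $Z$ and an lc center with smaller image. Indeed, otherwise a component with $n$-dimensional image has the same image as all of its lc centers, and hence as every component meeting it in codimension one. Since $X$ is connected in codimension one, all strata would then map onto $Z$.

Thus there is a divisor $F$ over $Y_i$ with $a_X(F)=0$ whose restriction is $b\ord_E$, with $E$ as above and $b>0$. Take a log resolution of $(Y_i,B_i)$ that contains $F$ and maps to $Z'$. At a generic point of the fiber of $F\to E$ over $y$, the divisors $F$ and $\{z_j=0\}$ are transversal, and no other boundary component is present. The monomial valuation $\nu$ with weights $(1/(b\epsilon),1,\dots,1)$ has $a_X(\nu)=n-1$. By \eqref{eq-2n}, this contradicts $\delta_r(X)\ge1$.

Now Lemma \ref{lem-base} applies. If $a_Z(E)<\epsilon$, then the monomial valuation at $y$ with weights $(1/\epsilon,1,\dots,1)$ has $a_Z<n$. By \eqref{eq-2n}, there is a basis $\{s_i\}$ such that $(Z,B+D,\mathbf M)$ is not generalized lc for $D=\sum D_{s_i}/(rh(r))$. But $(X,f^*D)$ is slc since $\delta_r(X)\ge1$. This contradicts Lemma \ref{lem-base} (2).
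\end{proof}

\begin{thm}\label{thm-bdd}
Consider all $(X,A)\in\fL_\Phi$ such that $\delta_r(X)\ge1$ for some $r\ge r_1$. There is a multiple $\ell$ of $r_0$, depending only on $\Phi$, such that $\omega_X^{[-\ell]}$ is the pullback of a very ample line bundle $\ell H$. The morphisms $f\colon X\to Z\subset\PP^{h(\ell)-1}$ form a bounded family.
\end{thm}

\begin{proof}
On a model where $\mathbf M$ descends, the sum of $\mathbf M$ and the pullback of $H$ is nef and big. By Proposition \ref{prop-eps}, a small $\Q$-factorialization $Z^\sharp$ of $Z$ therefore carries a big boundary $\Theta$ such that $(Z^\sharp,\Theta)$ is $\frac\epsilon2$-lc and $K_{Z^\sharp}+\Theta\sim_\Q0$. Such varieties are bounded \cite[Corollary 1.2]{Bir21}.

For $0\neq s\in R_{r_0}$, the pullback $D^\sharp$ of $D_s$ is an effective nef integral divisor by Lemma \ref{lem-base} (3). Its degree is bounded, because $-r_0K_{Z^\sharp}-D^\sharp$ is pseudo-effective. Hence its Cartier index is bounded \cite[Lemma 2.24]{Bir19}. Effective base point freeness \cite{Kol93} and Castelnuovo--Mumford regularity show that a bounded multiple of $D_s$ is very ample. This gives $\ell$, and we may assume $\ell\ge2$.

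Take a general $G\in|2\ell H|$ and a divisor $D\in|A|$ containing no stratum. Then $K_X+\frac12f^*G\sim_\Q(\ell-1)f^*H$, and $(X,\frac12f^*G+tD)$ is slc for small $t>0$. The numbers $(-K_X)^i\cdot A^{d-i}$ are determined by $\chi$. So is the volume $(-K_X)^n\cdot A^{d-n}/H^n$ of $D$ on a general fiber. By Theorem \ref{thm-birkar}, $X$ and the free divisor $\ell f^*H$ have bounded degree for some very ample divisor. Hence the graphs of the morphisms $f$ are bounded.
\end{proof}

\section{K-stability at a finite level}\label{sec-level}

\subsection{Complements}

\begin{lem}\label{lem-compl}
There is $N$, depending only on $n$, with the following property. Let $(X,A)\in\fL_\Phi$ have horizontal strata, and let $\theta\in[0,1)\cap\Q$. If $\delta(X)<1+\theta/n$, then there is a valuation $\nu$ on $X$ such that $a_X(\nu)<(1+n\theta)S(\nu)$ and $\nu_Z$ is an lc place of an $N$-complement of $Z$.
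\end{lem}

\begin{proof}
Choose $\nu_0$ and $c'<1$ with $a_X(\nu_0)<c'(1+\theta/n)S(\nu_0)$. Let $r$ be large and sufficiently divisible, and let $D_1=\sum D_{s_i}/(rh(r))$ satisfy $\nu_0(D_1)=S_r(\nu_0)$. Take an effective $D_2\sim_\Q H$ with $\nu_0(D_2)$ close to $T(\nu_0)$, and put $D=(1-\theta)D_1+\theta D_2$. By \eqref{eq-ST}, the threshold $c=\lct(X;f^*D)$ is less than $c'$. It is positive since the strata are horizontal. Let $\nu$ compute it. By Lemma \ref{lem-Sr} and \eqref{eq-ST},
\[
a_X(\nu)=c\,\nu(D)\le c'\bigl((1-\theta)(1+\eta_r)+\theta(n+1)\bigr)S(\nu)<(1+n\theta)S(\nu).
\]

By Lemma \ref{lem-base}, $(Z,B+cD,\mathbf M)$ is generalized lc, and the divisor $E$ defining $\nu_Z$ is an lc place. Lowering $c$ slightly gives a generalized klt Fano pair for which $E$ has log discrepancy less than one. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $Z_1\to Z$ of Fano type that contains $E$ and has no other exceptional divisor. On $Z_1$, the pair $(Z,B+cD,\mathbf M+(1-c)H)$ induces a generalized lc Calabi--Yau structure whose boundary contains $E$.

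Run an MMP for the big divisor $-(K_{Z_1}+E)$. The Calabi--Yau structure persists, so the output $(Z_2,E_2)$ is lc. Moreover $Z_2$ is of Fano type and $-(K_{Z_2}+E_2)$ is nef. By \cite[Theorem 1.7]{Bir19}, $Z_2$ has an $N$-complement containing $E_2$, with $N$ depending only on $n$. Its crepant pullback to $Z_1$ is an $N$-complement containing $E$ \cite[6.1]{Bir19}. We push it down to $Z$.
\end{proof}

Fix $\ell$. By a \emph{datum} we mean a projective lc pair $(Y,B)$ with $B$ reduced, a surjection $g\colon Y\to Z$ onto a normal subvariety of $\PP^{h(\ell)-1}$ with $\ell(K_Y+B)\sim g^*\OO(-1)$, and an $N$-complement $\Gamma$ of $Z$. For a valuation on $Y$, we compute $a$ with respect to $(Y,B)$, and $S$ and $S_r$ with respect to $H=\frac1\ell\OO_Z(1)$.

\begin{lem}\label{lem-spread}
Let $(Y_t,B_t,g_t,\Gamma_t)$ be a family of data over a variety $T$. There is a dense open subset $T^\circ$ with the following property. Let $s\in T^\circ$, and let $\nu$ be a valuation on $Y_s$ restricting to an lc place of $(Z_s,\Gamma_s)$. Then there are valuations $\nu_t$ on $Y_t$, for all $t\in T^\circ$, such that
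\[
a(\nu_t)\le a(\nu),\qquad S(\nu_t)=S(\nu),\qquad
\liminf_{r\to\infty,\ \ell\mid r}\ \inf_{t\in T^\circ}S_r(\nu_t)\ge S(\nu).
\]
\end{lem}

\begin{proof}
We may shrink $T$ and pass to finite \'etale covers. Apply weak toroidalization \cite{ADK} to the generic fiber and spread out. We obtain fiberwise log resolutions $(Y',\Xi)$ of $(Y,B)$ and $(Z',\Sigma)$ of $(Z,\Gamma)$, and a morphism $(Y',\Xi)\to(Z',\Sigma)$ that is toroidal on each fiber. We may assume that both pairs are log smooth over $T$ and that their strata have irreducible fibers. Let $T^\circ$ be the resulting base.

The valuation $\nu_Z$ is an lc place, so it is monomial for $(Z'_s,\Sigma_s)$. Replace $\nu$ with its retraction to the monomial valuations of $(Y'_s,\Xi_s)$. This does not increase $a(\nu)$. It does not change $\nu_Z$, since retraction commutes with toroidal morphisms. The same weights now define $\nu_t$ for all $t$, and $a(\nu_t)$ is constant. The restriction of $\nu_t$ is $b\ord_{E_t}$, where $E$ is a divisor on a toroidal blow-up $\mu\colon Z''\to Z'\to Z$ that is log smooth over $T^\circ$.

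Write $K_{Z''}+\Gamma''=\mu^*(K_Z+\Gamma)+J$, where $\Gamma''$ and $J$ are effective without common components. Then $J$ is exceptional and $E$ has coefficient one in $\Gamma''$. Given a rational $x>0$, choose a rational $0<y<1/x$ and a general $G\sim_\Q y\mu^*H$ with small coefficients. We have
\[
K_{Z''}+\Gamma''-xyE+G\sim_{\Q,T^\circ}J+y(\mu^*H-xE).
\]
On each fiber, $J$ does not affect the volume of the right hand side. Volumes of log smooth lc pairs are deformation invariant \cite[Theorem 1.8]{HMX13}. Applying this near each point of $T^\circ$, we see that $\vol(\mu^*H_t-xE_t)$ is constant. Hence $S(\nu_t)$ is constant.

Finally, $h^0(Z_t,rH_t)$ is constant for large $r$ divisible by $\ell$, while $h^0(Z''_t,r\mu^*H_t-kE_t)$ is upper semicontinuous. For a very general point $t_*$, we therefore have $S_r(\nu_t)\ge S_r(\nu_{t_*})$ for all $t$ and all such $r$. The right hand side tends to $S(\nu)$.
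\end{proof}

We will combine this with the following consequence of Noetherianity. If $U_1\supset U_2\supset\cdots$ are subsets of a scheme of finite type, then their closures stabilize, and every $U_j$ meets each component of the stable closure in a dense subset. Being a datum is a constructible condition. Hence, if the points of the $U_j$ are data, Lemma \ref{lem-spread} applies to a dense open subset of each such component.

\subsection{Openness and uniformity}

\begin{thm}\label{thm-open}
For a family of members of $\fK_\Phi$ over a reduced scheme $T$ of finite type, the locus $\{\delta(X_t)>1\}$ is open, and $\delta(X_t)\ge1+\kappa$ on it for some $\kappa>0$.
\end{thm}

\begin{proof}
By Noetherian induction, it suffices to prove the following. If $T$ is irreducible and $\delta(X_{t_0})>1$ for some $t_0$, then $\delta\ge1+\kappa$ on a dense open subset for some $\kappa>0$. Passing to a resolution, we may assume that $T$ is smooth.

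The spaces $R_r$ form a vector bundle on $T$. For a complete flag in $R_r$, let $\mathfrak b_i$ be the base ideals of its members. Then $\delta_r$ is the minimum, over all flags, of $\lct(X;\prod\mathfrak b_i^{1/(rh(r))})$. Since the flag bundle is proper and lc thresholds are lower semicontinuous, $\delta_r$ is lower semicontinuous. By Lemma \ref{lem-Sr}, there is $c>1$ with $\delta_r(X_{t_0})>c$ for all sufficiently divisible $r$. The same inequalities hold at a very general point of $T$, and so $\delta\ge c$ there.

Suppose that the claim fails. Then $\{\delta<1+1/(nj)\}$ is dense for every $j\ge2$. The pairs $(t,\Gamma)$, with $\Gamma$ an $N$-complement of $Z_t$, lie in a scheme of finite type over $T$. Let $U_j$ consist of those for which some $\nu$ with $a_{X_t}(\nu)<(1+n/j)S(\nu)$ restricts to an lc place of $\Gamma$. By Lemma \ref{lem-compl}, the image of each $U_j$ is dense in $T$. Apply Lemma \ref{lem-spread} to a component of the stable closure that dominates $T$. Its open subset $T^\circ$ meets every $U_j$, so $\delta\le1$ on $T^\circ$. This contradicts the previous paragraph.
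\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-level}]
Since $\fK_\Phi$ is covered by finitely many families, (1) follows from Theorem \ref{thm-open} and Lemma \ref{lem-Sr}.

Suppose that (2) fails. By Proposition \ref{prop-eps} and Lemma \ref{lem-base}, for every $j$ there are $(X,A)\in\fL_\Phi$ and $r\ge r_1$ divisible by $j!$ such that $\delta_r(X)\ge1$ and $\delta(X)<1$. Lemma \ref{lem-compl} with $\theta=0$ gives a component $(Y_i,B_i)$ of the normalization, an $N$-complement $\Gamma$, and a valuation $\nu$ on $Y_i$ with $a_X(\nu)<S(\nu)$ restricting to an lc place of $\Gamma$. Let $U_j$ be the set of data $(Y_i,B_i,f,\Gamma)$ arising in this way. By Theorem \ref{thm-bdd}, the $U_j$ lie in one scheme of finite type. They are nonempty and decreasing.

Apply Lemma \ref{lem-spread} to a component of the stable closure, with $s\in U_1\cap T^\circ$ and the corresponding $\nu$. For all large $r$ divisible by $\ell$ and all $t\in T^\circ$, we obtain $a(\nu_t)<S_r(\nu_t)$. For $j\gg0$ and $t\in U_j\cap T^\circ$, this contradicts $\delta_r\ge1$.
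\end{proof}

\section{Framed fibrations}\label{sec-frame}

From now on, we fix $r\ge3$ as in Theorem \ref{thm-level}, and vector spaces $W$ and $V$ of dimensions $h(r)$ and $\chi(1,0)$.

\begin{defn}
A \emph{framing} of a family $\pi\colon(\cX,\cA)\to T$ consists of a line bundle $\fl$ on $T$ and homomorphisms
\[
\sigma\colon W\otimes\OO_T\to\pi_*P,\qquad \tau\colon V\otimes\OO_T\to\pi_*\cA,
\qquad\text{where }P=\omega_{\cX/T}^{[-r]}\otimes\pi^*\fl.
\]
They need not be injective. We write $D_W$ and $D_V$ for the divisors of general elements of $W$ and $V$. A framed fiber is \emph{admissible} if these divisors are defined and $(X,(\frac1r+\epsilon)D_W+\epsilon D_V)$ is slc for some $\epsilon>0$. It is \emph{standard} if $(X,A)\in\fK_\Phi$, $\delta(X)>1$, and $\sigma$ and $\tau$ are bijective.
\end{defn}

Standard objects are admissible, since $X$ is klt and $W$ is free. By Theorem \ref{thm-open}, they are the fibers of finitely many framed families over smooth varieties.

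\subsection{Properness}

\begin{prop}\label{prop-ext}
Consider a family of standard objects over a smooth variety $T^\circ$. There are a smooth projective variety $T$, a dominant map $T\dashrightarrow T^\circ$, and a framed family $(\cX,\cA)\to T$ extending the generic fiber of the pullback, with the following properties.
\begin{enumerate}
\item $P$ is semiample over $T$, and $\cA$ is ample over its ample model.
\item There are $c_1>1/r$ and $c_2>0$ such that, for each $t\in T$, the pair $(X_t,c_1D_W+c_2D_V)$ is slc for general $D_W$ and $D_V$.
\end{enumerate}
In particular, every fiber is admissible and belongs to $\fL_\Phi$.
\end{prop}

\begin{proof}
Compactify the family, resolve the rational maps given by $W$ and $V$, and apply semistable reduction \cite{AK,ALT}. We obtain a morphism $\pi\colon Y\to T$ of smooth projective varieties whose generic fiber is a resolution $\mu\colon Y_\eta\to X_\eta$. The spaces $W$ and $V$ define free divisors $M_W$ and $M_V$ on $Y$. There is a horizontal reduced divisor $\Xi$ containing the $\mu$-exceptional divisors and the closure $J$ of the fixed part of $\mu^*|A|$. For every $t\in T$ there is a system of coordinate hyperplanes $\Sigma_t$ at $t$ such that $\Xi+\pi^*\Sigma_t$ is reduced and snc near $Y_t$.

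Put $A_Y=M_V+J$. Let $\Gamma$ be the sum of the closures of the $\mu$-exceptional divisors, with coefficients less than but close to one. On $Y_\eta$, the divisor $K_Y+\Gamma+\frac1rM_W$ is then $\Q$-linearly equivalent to an effective divisor whose components are exactly the $\mu$-exceptional divisors. Set
\[
L(c_1,c_2)=K_Y+\Gamma+c_1M_W+c_2A_Y,\qquad 0<c_1<1,\quad 0\le c_2\ll1.
\]
With general members, this is the log canonical divisor of a klt pair.

We first record an observation. Let $Y\dashrightarrow X'$ be an $L(c_1,c_2)$-nonpositive birational contraction over $T$, and let $t\in T$. Choose $D_W$ and $D_V$ general with respect to $t$. By Bertini's theorem, $(Y,\Gamma+c_1D_W+c_2D_V+\pi^*\Sigma_t)$ is lc near $Y_t$. Hence its pushforward to $X'$ is lc near $X'_t$. The variety $X'$ is of klt type and so Cohen--Macaulay. Applying adjunction to the components of $\Sigma_t$ one at a time, we see that
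\begin{equation}\label{eq-ls}
X'\to T\text{ is flat, and }(X'_t,\Gamma+c_1D_W+c_2D_V)\text{ is slc;}
\end{equation}
see \cite[Theorem 4.54]{Kol23}.

We now construct $\cX$ in three steps. We use that a klt pair has a good minimal model over $T$ if its very general fiber has one \cite[Theorem 2.12]{HX}.

First, run an $L(\frac1r,0)$-MMP with scaling over $T$, ending with a good minimal model $X^1$. It contracts $\Gamma$, and $X^1_\eta$ is isomorphic to $X_\eta$ in codimension one. The ample model is birational over $T$. It equals $T$, because $X^1\to T$ is equidimensional by \eqref{eq-ls}. Thus
\begin{equation}\label{eq-cy}
K_{X^1}+\tfrac1rM_W\sim_{\Q,T}0.
\end{equation}

Second, choose $c_1>1/r$ so close to $1/r$ that the preceding steps are $L(c_1,0)$-negative. Continue the $L(c_1,0)$-MMP to a good minimal model $X^2$. By \eqref{eq-cy}, $M_W$ is semiample over $T$ on $X^2$. Let $X^2\to\cZ$ be its ample model.

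Third, choose $c_2>0$ so small that all the preceding steps are $L(c_1,c_2)$-negative. On $X^2$ we have $L(c_1,c_2)\sim_{\Q,\cZ}c_2A_Y$, which is big over $\cZ$. Let $\cX$ be its ample model over $\cZ$ \cite{BCHM}, and let $P$ and $\cA$ be the transforms of $M_W$ and $A_Y$. The generic fiber of $\cX$ is $X_\eta$. Both $K_\cX$ and $P$ are $\Q$-linearly equivalent to pullbacks from $\cZ$. This proves (1), and (2) follows from \eqref{eq-ls}.

It remains to check that this is a framed family. The sheaves $P$ and $\cA$ have nonvanishing sections at the generic points of the double locus of each fiber, and $\cX$ is smooth at the smooth points of the fibers. So both sheaves are invertible in codimension one on each fiber. Since $\cX$ is klt, every $\Q$-Cartier divisorial sheaf is Cohen--Macaulay \cite[Corollary 5.25]{KM}, hence flat over $T$ with $S_2$ fibers. This gives the base change condition. Finally, $P+rK_{\cX/T}$ is linearly equivalent to a vertical integral divisor. By \eqref{eq-cy}, that divisor is the pullback of a $\Q$-divisor on $T$, which is integral because the fibers are reduced. This defines $\fl$.
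\end{proof}

Apply Proposition \ref{prop-ext} to finitely many families containing all standard objects. Fix $c_1,c_2$ that work for all of them, and $m_0$ such that $\cA+m_0P$ is relatively ample on each. Let $\mathfrak F$ be the stack of framed families whose fibers are admissible and have $A+m_0P$ ample. Here isomorphisms include isomorphisms of $\cA$ and $\fl$. Both conditions are open, so $\mathfrak F$ is algebraic and locally of finite type. Let $\sS\subset\mathfrak F$ be the closure of the set of standard objects, with its reduced structure.

\begin{lem}\label{lem-proper}
$\sS$ is a proper Deligne--Mumford stack, and each of its points is a fiber of one of the families of Proposition \ref{prop-ext}.
\end{lem}

\begin{proof}
For an object of $\mathfrak F$ and small $\epsilon>0$, the pair $(X,(\frac1r+\epsilon m_0)D_W+\epsilon D_V)$ is stable. The automorphism group of the framed object injects into that of this pair, so it is finite.

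Given two families over a DVR and an isomorphism of their generic fibers, choose $\epsilon$, $D_W$ and $D_V$ suitable for both. By separatedness in Theorem \ref{thm-px}, the isomorphism extends to the pairs. It then extends to $P=\OO(D_W)$ and $\cA=\OO(D_V)$, compatibly with $\sigma$ and $\tau$. Thus $\mathfrak F$ is separated and Deligne--Mumford. The images of the projective varieties $T$ are therefore closed, and their union is $\sS$.
\end{proof}

\subsection{Projectivity}
On $\sS$ we have the line bundle $\fl$ and the $\Q$-line bundles given by the Deligne pairings
\[
\lambda_j=\langle P^{\,d+1-j},\cA^{\,j}\rangle\qquad(0\le j\le d+1).
\]

\begin{thm}\label{thm-ample}
For $m\ge m_0$ and every sufficiently small rational $\epsilon>0$, the $\Q$-line bundle
\[
\Lambda_{m,\epsilon}=\fl+\epsilon\sum_{j=0}^{d+1}\binom{d+1}{j}m^{d+1-j}\lambda_j
\]
is ample on the coarse space $S$ of $\sS$.
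\end{thm}

\begin{proof}
No single choice of $D_W$ and $D_V$ need be general on every fiber, so we use all choices at once. Let $Q$ be the product of the projective spaces of lines in $W$ and in $V$, and let $\cD_W,\cD_V\subset X\times Q$ be the universal divisors. Fix a smooth divisor $\Theta\subset Q$ such that $K_Q+\frac12\Theta$ is ample. For small rational $e>0$, put $b_1=\frac1r+em$ and $b_2=e$, so that $b_i\le\min\{c_i,\frac12\}$. Set
\[
\Delta=b_1\cD_W+b_2\cD_V+\tfrac12(X\times\Theta).
\]

We claim that $(X\times Q,\Delta)$ is slc. Take a log resolution $Y$ of the normalization of $X$ that principalizes both base ideals. The crepant pullback of the boundary is $B\times Q+\Delta'$, where $B$ is snc with coefficients at most one. The restriction of $\Delta'$ to each $\{y\}\times Q$ is $b_1H_1+b_2H_2+\frac12\Theta$, where $H_i$ is the pullback of a hyperplane from the $i$-th factor. This is lc, being the average of the lc boundaries $2b_1H_1+2b_2H_2$ and $\Theta$. The claim follows by inversion of adjunction.

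Put $L=mP+\cA$. In the universal family over $\sS$, the relative log canonical divisor of $(\cX\times Q,\Delta)$ is the sum of $\frac1r\pi^*\fl+eL$ and a fixed ample class on $Q$. So this is a family of stable pairs. Its CM line bundle is a positive multiple of
\[
\Bigl\langle\bigl(\tfrac1r\pi^*\fl+eL\bigr)^{d+1}\Bigr\rangle
=e^d\Bigl(\frac{(d+1)L^d}{r}\,\fl+e\langle L^{d+1}\rangle\Bigr),
\]
where $L^d$ is the degree on a fiber. This is proportional to $\Lambda_{m,\epsilon}$ with $\epsilon=er/((d+1)L^d)$. By Theorem \ref{thm-px}, it remains to show that the morphism from $S$ to the moduli space of stable pairs contracts no curve.

Suppose that a framed family over a smooth connected curve $C$ gives a constant moduli map. After a finite base change and shrinking, $(\cX\times Q,\Delta)$ is isomorphic to $(X_0\times Q,\Delta_0)\times C$, by an isomorphism that is the identity over a point $0\in C$. The divisors $\cD_W$, $\cD_V$ and $\cX\times\Theta$ are supported on $\Delta$, so each is constant. The projection to $Q$ is the ample model of $X\times\Theta$. Hence the trivialization induces a family of automorphisms of $(Q,\Theta)$, which is trivial because this pair has finite automorphism group.

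For $c\in C$, we thus obtain a morphism from $Q$ to the affine scheme of polarized isomorphisms $X_c\to X_0$. It is constant. The resulting isomorphism $X_c\cong X_0$ preserves the universal divisors, so it identifies $P$, $A$, $\sigma$ and $\tau$ after rescaling. Therefore $C\to S$ is constant.
\end{proof}

\section{Construction of Moduli}\label{sec-git}

The group $G=SL(W)\times SL(V)$ acts on $\sS$, and $\fl$ and the $\lambda_j$ are linearized. Let $x=(X,A,\fl,\sigma,\tau)\in\sS$, and let $\rho$ be a one-parameter subgroup. In suitable bases, the framing of $\rho(t)x$ is given by sections
\[
t^{\alpha_i}s_i\in R_r,\qquad t^{\beta_j}u_j\in H^0(X,A),\qquad \textstyle\sum\alpha_i=\sum\beta_j=0.
\]
After replacing $\rho$ with a multiple, this family extends to a family $(\cX,\cA)\to\Aff^1$ in $\sS$. The Hilbert--Mumford weight $\mu^\lambda(x,\rho)$ of a linearized line bundle $\lambda$ is the order at $0$ of an invariant section over $\mathbb G_m$. Equivalently, it is the degree of $\lambda$ on the family over $\PP^1$ obtained by adding a trivial fiber at infinity. In particular, $\mu^{\lambda_j}$ is the intersection number $P^{d+1-j}\cdot\cA^j$ on that family.

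\begin{defn}\label{def-ss}
We call $x$ \emph{semistable} (resp.\ \emph{stable}) if
\[
\bigl(\mu^{\fl}(x,\rho),\mu^{\lambda_0}(x,\rho),\dots,\mu^{\lambda_{d+1}}(x,\rho)\bigr)
\]
is lexicographically nonnegative (resp.\ positive) for every nontrivial $\rho$.
\end{defn}

\begin{lem}\label{lem-lex}
For $m\gg0$ and then $0<\epsilon\ll1$, these notions agree with GIT semistability and stability for $\Lambda_{m,\epsilon}$.
\end{lem}

\begin{proof}
Fix a maximal torus of $G$. For an ample linearized bundle, the weights at $x$ are determined by the set of characters for which $x$ has a nonzero coordinate. So only finitely many piecewise linear functions of $\rho$ occur as $x$ varies. The same holds for any linearized bundle, since it is a difference of ample ones. Choose a complete rational fan on whose cones all the functions $\mu^\fl(x,\cdot)$ and $\mu^{\lambda_j}(x,\cdot)$ are linear.

Both criteria can then be checked on generators of the rays, at all translates of $x$. Only finitely many weight vectors occur there. For $m\gg0$ and then small $\epsilon$, the sign of $\mu^{\Lambda_{m,\epsilon}}$ is the lexicographic sign of each such vector. Now apply the Hilbert--Mumford criterion \cite{GIT}.
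\end{proof}

\begin{prop}\label{prop-weight}
We have
\[
\mu^\fl(x,\rho)=\min_\nu\,\max_i\,\bigl(r\,a_X(\nu)-\nu(s_i)-\alpha_i\bigr),
\]
where $\nu$ runs over the valuations on $X$. The minimum is attained.
\end{prop}

\begin{proof}
Put $\mu=\mu^\fl(x,\rho)$. With respect to a generator of $\fl$ at $0$, the framing of $\cX$ is given by the sections $t^{\alpha_i+\mu}s_i$ of $\omega_{\cX/\Aff^1}^{[-r]}$.

Let $\xi$ be a divisorial valuation on a component of $X\times\Aff^1$ with $\xi(t)=1$. For a rational section $s$ of the $r$-th anticanonical sheaf, the subpairs defined by $\operatorname{div}(t)+\frac1r\operatorname{div}(s)$ on $\cX$ and on $X\times\Aff^1$ are crepant. Therefore, writing $\mathfrak b$ for the base ideal of $W$ on $\cX$,
\begin{equation}\label{eq-crepant}
r\,a_{(\cX,\cX_0)}(\xi)-\xi(\mathfrak b)
=r\,a_{(X\times\Aff^1,X\times0)}(\xi)-\min_i\bigl(\alpha_i+\xi(s_i)\bigr)-\mu.
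\end{equation}
Here $\xi(\mathfrak b)$ means the least order along $\xi$ of a $\Q$-Cartier member of $W$.

By admissibility and inversion of adjunction, the left hand side is nonnegative. It is zero for the components of $\cX_0$. Thus $\mu$ is the minimum over $\xi$ of the first two terms on the right. If $\nu$ is the restriction of $\xi$ to $X$, then $\xi(s_i)=\nu(s_i)$ and $a_{(X\times\Aff^1,X\times0)}(\xi)\ge a_X(\nu)$. Equality holds for the Gauss extension $\sum t^kg_k\mapsto\min(k+\nu(g_k))$. This proves the formula.
\end{proof}

\begin{prop}\label{prop-stab}
Standard objects are stable. If $x\in\sS$ is semistable, then $\sigma$ is bijective, $\tau$ is injective, and $X$ is K-semistable.
\end{prop}

\begin{proof}
Let $x$ be standard. Then $\delta_r(X)>1$ by Theorem \ref{thm-level} (1). Suppose first that $\alpha\ne0$. If $S_r(\nu)>0$, then the maximum in Proposition \ref{prop-weight} is at least the average over $i$, hence at least $r(a_X(\nu)-S_r(\nu))>0$. If $S_r(\nu)=0$, then it is at least $-\min\alpha_i>0$. So $\mu^\fl>0$.

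Suppose next that $\alpha=0$, and put $\beta=\min\beta_j<0$. Since $X$ is klt and $W$ is free, every nonzero $\tau$ is admissible. Hence $\cX=X\times\Aff^1$ and $\cA=A(-\beta\cX_0)$. Then $\mu^\fl=0$ and
\begin{equation}\label{eq-shift}
\mu^{\lambda_j}=-\beta j\,(P^{d+1-j}\cdot A^{j-1}).
\end{equation}
These numbers are nonnegative and the last is positive. Thus $x$ is stable.

Now let $x$ be semistable. Suppose that $\sum\nu(s_i)>rh(r)a_X(\nu)$ for some $\nu$ and the image $\{s_i\}$ of some basis of $W$; the left hand side may be infinite. Then there are rational numbers $\alpha_i$ with sum zero such that $\alpha_i+\nu(s_i)>r\,a_X(\nu)$ for all $i$. After scaling $\alpha$ and $\nu$, this gives $\mu^\fl<0$, a contradiction. In particular $\sigma$ is injective. It is bijective by Lemmas \ref{lem-proper} and \ref{lem-inv}, and so $\delta_r(X)\ge1$. By Theorem \ref{thm-level} (2), $X$ is K-semistable.

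If $u_1=0$ for some basis, take $\alpha=0$ and $\beta_j=1$ for $j\ge2$. This multiplies $\tau$ by $t$, so $\mu^\fl=0$ and \eqref{eq-shift} holds with $\beta=1$. The first nonzero entry is a negative multiple of $P^n\cdot A^{d-n}>0$. This is a contradiction, and hence $\tau$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-ample} and Lemma \ref{lem-lex}, the semistable objects form an open substack $\sS^{ss}\subset\sS$, and $S^{ss}/\!\!/G$ is projective.

Consider the open substack of $\mathfrak F$ on whose fibers $\sigma$ is bijective and $\tau$ is injective. Forgetting the bases makes it a $PGL(W)\times PGL(V)$-torsor over a locally closed substack of $\mathfrak T$. Indeed, the image is defined by open conditions and by the locally closed condition that $\pi_*\omega^{[-r]}$ is locally free of rank $h(r)$ and commutes with base change. By Proposition \ref{prop-stab}, $\sS^{ss}$ is an invariant locally closed substack of this torsor. It descends to a reduced locally closed substack $\overline{\sM}_\Phi\subset\mathfrak T$ of finite type. Property (3) follows from Propositions \ref{prop-ext} and \ref{prop-stab}.

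The composition $[\sS^{ss}/G]\to[S^{ss}/G]\to S^{ss}/\!\!/G$ is a good moduli space \cite{Alp}. The morphism $[\sS^{ss}/G]\to\overline{\sM}_\Phi$ is a gerbe for the finite center of $G$. Hence $S^{ss}/\!\!/G$ is the good moduli space of $\overline{\sM}_\Phi$.

On the reduced stack $\sS$, the sheaf $\pi_*\omega^{[-r_0]}$ commutes with base change by Lemma \ref{lem-inv}. So the conditions defining $\fK_\Phi$ are open on $\sS$. By Theorem \ref{thm-open}, the standard objects form an open substack. It is dense by definition, invariant, and contained in the stable locus. The action on the stable locus is proper with finite stabilizers and has a geometric quotient that is open in $S^{ss}/\!\!/G$. This proves (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-red}]
The moduli map extends over the puncture by projectivity. After a finite base change, it lifts to $\overline{\sM}_\Phi$ by \cite[Theorem A.8]{AHH}.
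\end{proof}

\begin{rem}
The proof does not use the K-moduli theorem for Fano varieties or the finite generation theorem of \cite{LXZ}. When $X$ is Fano and $A$ is a multiple of $-K_X$, it recovers K-semistable reduction for uniformly K-stable Fano varieties from a single GIT quotient.
\end{rem}

\section{Fibrations over curves}\label{sec-curve}

In this section $n=1$, so $Z=\PP^1$ and $K_X\sim_\Q uF$. We start with a bounded family of polarized fibrations $(X,A_0)$ with fixed numerical data, such that $A_0$ is ample, $A_0^{d-1}\cdot F=v$, and $q=h^0(F,A_0|_F)>0$. Let $\Phi_p$ be the data of $(X,A_0+pF)$. For these data, $\dim V=\chi(X,A_0)+pq$. We may assume $d\ge2$, since $\delta(\PP^1)=1$.

\begin{prop}\label{prop-ample}
If $p\gg0$, then for every $(X,A,V)\in\overline{\sM}_{\Phi_p}$ the sheaf $A$ is ample, its higher cohomology vanishes, and $V=H^0(X,A)$.
\end{prop}

\begin{proof}
All constants below are independent of $p$ and of the triple. By Theorem \ref{thm-main} and Lemma \ref{lem-base}, the base of $X$ is $\PP^1$ and the strata are horizontal. A general fiber $F$, with the divisor $D_V|_F$, satisfies the assumptions of Theorem \ref{thm-cy}. Let $\epsilon_0$ and $c_0$ be given by that theorem, and fix an integer $k>2/\epsilon_0$.

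The sheaf $f_*A$ has rank $q$, because $R^1f_*\cA=0$ on the klt total space in Definition \ref{def-limit}. Let $V'\subset V$ be the subspace of sections vanishing on $k$ general fibers. Then
\begin{equation}\label{eq-gamma}
\gamma:=\frac{\dim V/V'}{\dim V}\le\frac{kq}{\dim V}\longrightarrow0\qquad(p\to\infty).
\end{equation}

\medskip
\noindent\emph{Step 1.} We prove the proposition assuming that $V'$ vanishes identically along no stratum of $X$.

In this case there is an effective divisor $D\sim A-kF$ containing no stratum. By Theorem \ref{thm-cy}, $(X,\epsilon_0D)$ is slc over a dense open subset of $\PP^1$. Its log canonical divisor is $f$-ample. By Fujino's theorem \cite[Theorem 1.11]{Fuj}, the direct images of sufficiently divisible multiples of $K_{X/\PP^1}+\epsilon_0D$ are nef. Hence
\[
K_{X/\PP^1}+\epsilon_0D\sim_\Q\epsilon_0A-(k\epsilon_0-2-u)F
\]
is nef. Since $k\epsilon_0-2-u>0$ and $A$ is $f$-ample, $A$ is ample. Kawamata--Viehweg vanishing on the total space in Definition \ref{def-limit} now gives $H^i(X,A)=0$ for $i>0$. Thus $h^0(X,A)=\dim V$.

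\medskip
\noindent\emph{Step 2.} Suppose instead that $V'$ vanishes along a stratum. We write down the inequality imposed by semistability.

For large $p$ we have $V'\ne0$. If $V'$ vanishes on a component, then $X$ is reducible and $V'$ vanishes on a double divisor. So we may assume that the stratum is not a component.

Take a sufficiently divisible integer $e$. Let $(\cX,\cA)\to\Aff^1$ be the family in $\sS$ obtained from the weights $0$ on $W$, $0$ on $V'$, and $e$ on a complement of $V'$. Subtracting $\gamma e$ from the weights on $V$ gives a one-parameter subgroup $\rho$ of $G$, and replaces $\cA$ with $\cA+\gamma e\cX_0$.

We have $W=H^0(\PP^1,\OO(r|u|))$, which is free on $X$. Hence $\mu^\fl=0$ by Proposition \ref{prop-weight}. By \eqref{eq-crepant}, the components of $\cX_0$ are lc places of $(X\times\Aff^1,X\times0)$. They are therefore Gauss extensions of valuations with $a_X=0$, and these are trivial on $\C(\PP^1)$. Since $W$ generates $P$ at the generic points of $\cX_0$, a section $\sum t^js_j$ of a power of $P$ is regular on $\cX$ exactly when $s_j=0$ for $j<0$. So the ample model of $P$ is $\PP^1\times\Aff^1$, the system $W$ is free on $\cX$, and $(\cX,\cX_0)$ is crepant to $(X\times\Aff^1,X\times0)$.

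Compactify trivially at infinity, and let $\cF$ be the fiber of the induced morphism to $Z=\PP^1$ over a general point. This is a degeneration of $F$. We have $P\sim_\Q r|u|\cF$ and $P^2\equiv0$, so $\mu^{\lambda_j}=0$ for $j<d$. Semistability gives $\mu^{\lambda_d}\ge0$, that is,
\begin{equation}\label{eq-ss}
(\cA|_\cF)^d+\gamma e\,dv\ge0.
\end{equation}

\medskip
\noindent\emph{Step 3.} We show that $(\cA|_\cF)^d\le-\eta e$ for a constant $\eta>0$. For $p\gg0$, this contradicts \eqref{eq-gamma} and \eqref{eq-ss}.

The space $V'$ vanishes along a stratum of $F$ that is not a component. By Theorem \ref{thm-cy}, $F$ and the class $c_0A|_F$ lie in a bounded family. So this stratum is the center of an lc place $E$ lying on a bounded smooth model $F'$ of a component of $F$. Let $A'$ be the pullback of $A$ to $F'$. Then $\vol(A')\ge c_0^{1-d}$, and there is a constant $T_0\ge1$ such that $A'-T_0E$ is not pseudo-effective.

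Take the Okounkov body of $A'$ for a flag starting with $E$. Its first coordinate lies in $[0,T_0]$ and takes the value $0$. By convexity, the part where this coordinate is at most $\frac12$ has at least $(2T_0)^{1-d}$ times the total volume. The restriction $H^0(F,bA)\to H^0(F',bA')$ has cokernel of dimension $O(b^{d-2})$. Therefore, for a constant $\eta'>0$ and all large and sufficiently divisible $b$,
\begin{equation}\label{eq-many}
\dim H^0(F,bA)\big/\{s\mid\ord_E(s)>b/2\}\ \ge\ \eta'b^{d-1}.
\end{equation}

The pairs $(\cF,\cF_0)$ and $(F\times\Aff^1,F\times0)$ are crepant near $t=0$. By admissibility, a general section from $V$ generates $\cA$ at the center of each of their lc places over $t=0$. We apply this to two kinds of lc places, measuring orders with respect to the trivial extension of $A$.

Along the components of $F\times0$, the twisted sections from $V$ have nonnegative order. Along the Gauss extension of $e\ord_E$, they have order at least $e$. Indeed, $A$ is invertible at the center of $E$, so $\ord_E\ge1$ on $V'$, while the complement of $V'$ has weight $e$. Consequently, every section $\sum t^js_j$ of $b\cA|_\cF$ over $\Aff^1$ satisfies
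\[
j\ge0\quad\text{and}\quad j+e\ord_E(s_j)\ge eb\qquad\text{whenever }s_j\ne0.
\]
By \eqref{eq-many}, the direct image of $b\cA|_\cF$ on $\PP^1$ is a subsheaf of $H^0(F,bA)\otimes\OO_{\PP^1}$ of colength at least $\frac12e\eta'b^d$. Its degree is $(\cA|_\cF)^db^d/d!+O(b^{d-1})$, because $\cA|_\cF$ is relatively ample. The required inequality holds with $\eta=d!\,\eta'/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curve}]
By the proof of \cite[Theorem 1.3]{HH}, for large $w$ the stack $\sM$ is the reduced stack of the corresponding pairs $(X,A)$ with $A$ ample and $w<A^d\le w+dv$. Over reduced bases, the families of \cite{HH} satisfy our base change condition \cite[Chapter 4]{Kol23}. Conversely, the anti-pluricanonical direct images of our families commute with base change, since $h(r)$ is fixed. By \eqref{eq-curve}, $\sM$ is thus a finite disjoint union of stacks $\sM_{\Phi_p}$, where $p\to\infty$ as $w\to\infty$.

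Let $\overline{\sM}$ be the union of the $\overline{\sM}_{\Phi_p}$. It is a disjoint union, because $\chi$ is locally constant. By Proposition \ref{prop-ample}, forgetting $V$ identifies $\overline{\sM}$ with a locally closed substack of $\mathfrak P$ on which $A$ is ample. Assertion (1) is Theorem \ref{thm-main} (2). Every component of $X$ dominates $\PP^1$, so $f$ is flat. Finally, $S(\nu)=\frac{|u|}2\nu(f^*p)$ for a valuation centered over $p\in\PP^1$. Hence $\delta(X)\ge1$ gives (2).
\end{proof}

\end{document}
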